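\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nor}[1]{\|{#1}\|}
\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\hh}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A Mercer theorem with optimal rate for vector-valued measurable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a sharp quantitative Mercer theorem for measurable kernels with a
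separable reproducing kernel Hilbert space, taking values in matrices or in
trace class operators. Every finite measure can be replaced by an equivalent
one whose Mercer series is almost the fastest expansion of the kernel: its
uniform error after $m\ell(m)$ terms is at most $1+o(1)$ times the error of
any expansion after $m$ terms. No smoothness and no bound on the
eigenfunctions are assumed. A non-decreasing factor $\ell$ works for all
kernels if and only if $\int^\infty \mathrm du/(u\,\ell(u)\log\ell(u))$ is
finite. If only the support of the measure has to be preserved, a constant
factor suffices for $\C^n$-valued kernels, and its optimal order is
$\log n/\log\log n$.
\end{abstract}

\section{Introduction}

A reproducing kernel $K$ on a set $X$ can be expanded as
$K(x,t)=\sum_i\psi_i(x)\otimes\psi_i(t)$ in many ways, since every
orthonormal basis of its reproducing kernel Hilbert space (RKHS) $\hh_K$
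gives such a series. Truncating the series produces a finite dimensional
feature map. This is how scalar and vector-valued kernels are often handled in
learning theory and in the simulation of random fields.

Mercer theorem \cite{Mer09} singles out one expansion for each measure $\nu$
on $X$, namely
\begin{equation}\label{mercer}
K(x,t)=\sum_{i}\sigma_i\,f_i(x)\otimes f_i(t),
\end{equation}
where $\sigma_i$ and $f_i$ are the eigenvalues and the normalized
eigenfunctions of the integral operator $L_\nu$ with kernel $K$. Its terms are
orthogonal both in $\hh_K$ and in $L^2(\nu)$, and its truncations are optimal
in the mean. Their uniform error $E_N(\nu)$ is much less understood. The
natural benchmark is the least uniform error $D_m$ that any expansion of $K$
can have after $m$ terms.

The validity of \eqref{mercer} is known in great generality. Scalar kernels on
general domains are treated by Steinwart and Scovel \cite{SS12}. De Vito,
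Umanit\`a and Villa \cite{DUV} consider a measurable $\C^n$-valued kernel with
separable RKHS and a finite measure $\mu$. They pass to the equivalent measure
$\mathrm d\nu=\mathrm d\mu/(1+\nor{K(x,x)})$ and prove that \eqref{mercer}
holds on the support of $\mu$, uniformly on the compact sets of a topology
defined by $K$. Versions for continuous operator-valued kernels are in
\cite{SWP,ZLG}, and convergence of derivatives is studied in \cite{Rad26}.

The known rates for \eqref{mercer} need further hypotheses. For smooth scalar
kernels on Lipschitz domains, Takhanov \cite{Tak22} bounds $E_N$ by a
fractional power of $\sum_{i>N}\sigma_i$. For a probability measure,
Ismagilov's inequalities \cite{Ism68} read
$\sum_{i>m}\sigma_i\le D_m\le E_m(\nu)$. They can be reversed, up to constants
in the value and in the index, when the eigenfunctions are uniformly bounded,
at least on average; see \cite{KWW08,KPUU,Tak26}. For arbitrary bounded scalar
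kernels, the recent papers \cite{NPU26,NU26} compare $D_m$ with the error of
kernel interpolation. In particular, Neumayer and Ullrich \cite{NU26} show that
the optimal squared error of interpolation at $2m$ nodes is at most $4D_m$.
These results concern spans of kernel sections. They do not control the
eigenspaces of a single integral operator.

In this paper we improve the main theorem of \cite{DUV} in three respects.
\begin{enumerate}[i)]
\item We show that an arbitrarily small perturbation of the density used in
\cite{DUV} gives $E_N(\nu)\le(1+o(1))D_m$ for all $m$ and all $N\ge m\ell(m)$,
with no additional hypothesis. For instance, one can take
$\ell(m)=\log m\,(\log\log\log m)^2$ for large $m$. Without the perturbation,
the convergence can be arbitrarily slow even if $D_m$ decays exponentially.
\item The estimate does not depend on the kernel or on the dimension of the
output space, and it holds in trace norm for kernels with trace class values.
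\item We determine exactly which factors $\ell$ are possible. For example,
$\ell(m)=\log m$ fails already for a continuous scalar kernel on an interval.
\end{enumerate}
We also find the optimal factor when $\nu$ is only required to have the same
support as $\mu$, and all the rates that can be guaranteed when
$D_m=O(m^{-a})$. These are existence results, and $\nu$ depends on $K$.

Several tools are borrowed. The topology and the qualitative part of the
argument come from \cite{DUV}. Choosing a measure by maximizing a determinant
goes back to Kiefer and Wolfowitz \cite{KW60}, and Lemma~\ref{design} is a
regularized, operator-valued form of the maximal volume argument of
\cite{GT01,NU26}. The quantity it controls is the regularized leverage
function of \cite{Bach17}. Sums of densities adapted to different scales are
used in sampling theory, see \cite{KU21}. Our contribution is the control of
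all the truncations of one Mercer series, together with the matching lower
bounds.

Section~\ref{sec:prel} fixes the notation and Section~\ref{sec:main} states the
results. In Section~\ref{sec:finite} we construct a measure adapted to finitely
many truncations. Section~\ref{sec:proofs} superposes these measures and gives
the counterexamples. Standard facts on the topology and on $L_\nu$ are proved
in the appendix.

\section{Preliminaries and notation}\label{sec:prel}

Let $Y$ be a separable complex Hilbert space. For $u,v\in Y$ we set
$u\otimes v=\scal{\cdot}{v}u$. The operator, trace and Hilbert--Schmidt norms
are $\nor{\cdot}$, $\nor{\cdot}_1$ and $\nor{\cdot}_2$. The eigenvalues of a
positive compact operator $T$ are $\sigma_1(T)\ge\sigma_2(T)\ge\dots$, counted
with multiplicity and completed by zeros if the rank is finite. All
projections are orthogonal.

A reproducing kernel is a map $K$ from $X\times X$ to the bounded operators on
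$Y$ such that $\sum_{r,s}\scal{K(x_r,x_s)y_s}{y_r}\ge0$ for all finite families
$x_r\in X$, $y_r\in Y$. Its RKHS $\hh_K$ is a space of functions from $X$ to
$Y$. The operators $K_x:Y\to\hh_K$, $K_xy=K(\cdot,x)y$, have total ranges and
satisfy $K(x,t)=K_x^*K_t$ and $f(x)=K_x^*f$, see \cite{CDT06}.

Throughout the paper $\mu$ is a finite measure on $(X,\mathcal A)$, normalized
by $\mu(X)=1$, and we assume that
\begin{enumerate}[({A}1)]
\item $\hh_K$ is separable;
\item $x\mapsto\scal{K(x,t)y}{z}$ is measurable for all $t\in X$ and $y,z\in Y$;
\item $\tr K(x,x)<\infty$ for all $x\in X$.
\end{enumerate}
For $Y=\C^n$ these conditions follow from the hypotheses of \cite{DUV}. As in
that paper, $X$ carries the topology of the pseudo-metric $\nor{K_x-K_t}_2$. It
is second countable, its open sets belong to $\mathcal A$, and every finite
measure is concentrated on its support (Proposition~\ref{app:top}). We put
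$S=\supp\mu$, and $\hh_S$ is the closed span of $\{K_xy:x\in S,\ y\in Y\}$.

To include unbounded kernels, we fix a continuous weight
$\omega:X\to[1,\infty)$ such that $\tr K(x,x)/\omega(x)$ is bounded on $S$. One
can always take $\omega(x)=1+\tr K(x,x)$. One can take $\omega=1$ if
$\tr K(x,x)$ is bounded, and $\omega(x)=1+\nor{K(x,x)}$ if $Y=\C^n$.

\begin{definition}
A measure $\nu$ on $\mathcal A$ is \emph{admissible} if
$\int\omega\dd\nu<\infty$ and $\supp\nu=S$. In this case $L_\nu$ is the
operator on $L^2(X,\nu;Y)$ given by
\[
(L_\nu f)(x)=\int_XK(x,t)f(t)\dd\nu(t).
\]
A \emph{Mercer basis} is an orthonormal basis $\{f_i\}$ of
$(\ker L_\nu)^\perp$ made of continuous functions such that
$L_\nu f_i=\sigma_if_i$, where $\sigma_i=\sigma_i(L_\nu)$. Its error after $N$
terms is
\[
E_N(\nu)=\sup_{x,t\in S}\frac{1}{\sqrt{\omega(x)\omega(t)}}
\Big\|K(x,t)-\sum_{i\le N}\sigma_i\,f_i(x)\otimes f_i(t)\Big\|_1 .
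\]
\end{definition}

If there are multiple eigenvalues, $E_N(\nu)$ may depend on the basis. All our
upper and lower bounds hold for every Mercer basis.

Let $A_x=K_xK_x^*/\omega(x)$. The map $x\mapsto A_x$ is continuous in trace
norm and bounded on $S$. We denote by $\MM$ the set of finite positive measures
on $\mathcal A$ concentrated on $S$, and we set
\[
T(\rho)=\int_XA_x\dd\rho(x)\quad(\rho\in\MM),\qquad
T_\nu=T(\omega\nu)\quad(\nu\text{ admissible}).
\]
By Theorem~\ref{app:mercer}, $\sigma_i(T_\nu)=\sigma_i$, and each Mercer basis
corresponds to an orthonormal basis $\{g_i\}$ of $\hh_S$ with
$T_\nu g_i=\sigma_ig_i$. If $P_N$ is the projection onto the span of
$\{g_i\}_{i\le N}$, then
\begin{equation}\label{EN}
E_N(\nu)=\sup_{x\in S}\tr[(I-P_N)A_x].
\end{equation}
Finally, for $m\ge0$ we define
\begin{equation}\label{Dm}
D_m=\inf_{\rank P\le m}\ \sup_{x\in S}\tr[(I-P)A_x],
\end{equation}
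where $P$ runs over the projections of $\hh_K$. This is the infimum of the
errors after $m$ terms of all the expansions of $K$ on $S$
(Proposition~\ref{app:best}). For $Y=\C$ and $\omega=1$, $\sqrt{D_m}$ is the
Kolmogorov width of $\{K_x:x\in S\}$ in $\hh_K$.

\section{Quantitative Mercer theorem for measurable kernels}\label{sec:main}

In this section $\ell:[1,\infty)\to[4,\infty)$ is a non-decreasing function.
The relevant condition on it is
\begin{equation}\label{cond}
\int_1^\infty\frac{\mathrm du}{u\,\ell(u)\log\ell(u)}<\infty .
\end{equation}
It holds if $\ell(u)=\log u\,(\log\log\log u)^2$ for large $u$, and it fails if
$\ell(u)=\log u$ for large $u$. Our main result is the following.

\begin{theorem}\label{main}
Let $\ell$ satisfy \eqref{cond} and let $0<\eta\le1$. There is a sequence
$\varepsilon_m\to0$, depending only on $\ell$ and $\eta$, with the following
property. For all $X,Y,\mu,K,\omega$ as in Section~\ref{sec:prel} there exists
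a measurable $h\ge0$ with $\int h\dd\mu\le\eta$ such that
\[
\mathrm d\nu=\frac{1+h}{\omega}\dd\mu
\]
is admissible and equivalent to $\mu$, and $L_\nu$ is a trace class operator
which has a Mercer basis. For every Mercer basis $\{f_i\}$:
\begin{enumerate}[i)]
\item the representation \eqref{mercer} holds in trace norm for all $x,t\in S$,
uniformly on compact subsets of $S\times S$;
\item the functions $\sqrt{\sigma_i}f_i$ agree on $S$ with an orthonormal basis
of $\hh_S$, and $\hh_S=\hh_K$ if $S=X$;
\item for each $y\in Y$, the functions $\sqrt{\sigma_i}\scal{f_i(\cdot)}{y}$
form a Parseval frame of the RKHS on $S$ with kernel $\scal{K(x,t)y}{y}$;
\item for all $m\ge1$ and all $N\ge m\,\ell(m)$,
\begin{equation}\label{rate}
D_N\le E_N(\nu)\le(1+\varepsilon_m)\,D_m .
\end{equation}
\end{enumerate}
\end{theorem}

Items i)--iii) hold for every admissible measure. For $Y=\C^n$,
$\omega(x)=1+\nor{K(x,x)}$ and $h=0$ they give the Mercer theorem of
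\cite{DUV}. The new statement is iv), and it requires the perturbation $h$.

\begin{remark}
Let $X=\{1,2,\dots\}$, $K(x,x)=2^{-x}$, $K(x,t)=0$ for $x\neq t$, and
$\omega(x)=1+K(x,x)$. Then $D_m\le2^{-m}$. For $h=0$ the eigenvalues are
$2^{-x}\mu(\{x\})/\omega(x)$, and a suitable $\mu$ with full support makes them
strictly decreasing along any prescribed enumeration of $X$. Given positive
numbers $\beta_N\to0$, choose $N_k$ with $N_{k+1}>N_k+1$ and
$\beta_{N_k}\le8^{-k}$, and put the point $2k$ in position $N_k+1$. Then
$E_{N_k}(\nu)\ge4^{-k}/2$, so that $E_N(\nu)$ is not $O(\beta_N)$.
\end{remark}

Condition \eqref{cond} cannot be weakened. This is true in the classical
setting of Mercer theorem, and even if $1+\varepsilon_m$ is replaced by a
constant depending on the kernel.

\begin{theorem}\label{sharp}
Assume that \eqref{cond} fails. Let $X=[0,2]$, let $\mu$ be the normalized
Lebesgue measure and let $\omega=1$. There is a scalar kernel, continuous in
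the Euclidean topology and with $D_m>0$ for all $m$, such that
\[
\limsup_{m\to\infty}\frac{E_{\lceil m\ell(m)\rceil}(\nu)}{D_m}=\infty
\]
for every finite Borel measure $\nu$ with $\mu\ll\nu$.
\end{theorem}

If we keep the support of $\mu$ but give up equivalence, then for matrix-valued
kernels the factor $\ell$ becomes a constant which depends on the dimension.

\begin{theorem}\label{discrete}
Let $Y=\C^n$.
\begin{enumerate}[i)]
\item Let $0<\theta\le1$ and let $\Lambda\ge2$ be an integer with
$\Lambda^\Lambda\ge n$. There is an admissible measure $\nu$, which is a
countable combination of Dirac masses, such that
\[
E_N(\nu)\le(1+\theta)^3D_m\qquad\text{for all }m\ge1,\quad
N\ge320\,\theta^{-3}\Lambda\,m .
\]
\item Let $C,\lambda\ge1$ be integers with $n\ge(4\lambda)^{17C\lambda+2}$.
There is a kernel on a finite set, with $\mu$ uniform and $\omega=1$, such that
every admissible $\nu$ satisfies $E_{\lambda m}(\nu)>C D_m$ for some $m\ge1$.
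\end{enumerate}
\end{theorem}

Hence, for fixed $C\ge2$, the least $\lambda$ such that every $\C^n$-valued
kernel has an admissible measure with $E_{\lambda m}(\nu)\le CD_m$ for all $m$
is of order $\log n/\log\log n$ as $n\to\infty$.

When $D_m$ decays polynomially, the loss for equivalent measures is smaller
than the one given by \eqref{rate}, and it can again be found exactly.

\begin{proposition}\label{poly}
Let $a>0$, let $(\beta_N)$ be positive and non-increasing, and consider the
condition
\begin{equation}\label{condpoly}
\sum_{N\ge1}\frac1N\,(N^a\beta_N)^{-1-1/a}<\infty .
\end{equation}
\begin{enumerate}[i)]
\item If \eqref{condpoly} holds and $D_m=O(m^{-a})$, there is an admissible
$\nu$, equivalent to $\mu$, with $E_N(\nu)=O(\beta_N)$.
\item For $X,\mu,\omega$ as in Theorem~\ref{sharp} there is a continuous scalar
kernel, depending only on $a$, with $D_m=O(m^{-a})$ and the following property.
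If $E_N(\nu)=O(\beta_N)$ for some finite Borel measure $\nu$ with $\mu\ll\nu$,
then \eqref{condpoly} holds.
\end{enumerate}
\end{proposition}

In particular, the rate $N^{-a}(\log N)^\gamma$ can be guaranteed by an
equivalent measure if and only if $\gamma>a/(a+1)$.

\section{The estimate for finitely many truncations}\label{sec:finite}

The spectral projections of $T_\nu$ do not depend monotonically on $\nu$, so
adding mass to a good measure may increase the error. We therefore work with
\[
\Gamma(\rho)=\sup_{x\in S}\tr[(I+T(\rho))^{-1}A_x],\qquad\rho\in\MM,
\]
which decreases when $\rho$ increases. The first item of the next lemma is
Ismagilov's inequality.

\begin{lemma}\label{basic}
Let $\rho\in\MM$.
\begin{enumerate}[i)]
\item For $m\ge0$ we have $\sum_{i>m}\sigma_i(T(\rho))\le\rho(X)D_m$. Hence
\[
\sigma_{N+1}(T(\rho))\le\frac{\rho(X)D_m}{N+1-m}\qquad(N\ge m).
\]
\item If $\nu$ is admissible, $\tau>0$ and $\omega\nu\ge\tau\rho$, then
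\[
E_N(\nu)\le\Big(1+\frac{\sigma_{N+1}(T_\nu)}{\tau}\Big)\Gamma(\rho)
\qquad(N\ge0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $\rank P\le m$, Ky Fan's maximum principle gives
\[
\sum_{i>m}\sigma_i(T(\rho))\le\tr[(I-P)T(\rho)]
\le\rho(X)\sup_{x\in S}\tr[(I-P)A_x],
\]
and i) follows. Next, $P_N$ commutes with $T_\nu$, and
$T_\nu\le\sigma_{N+1}I$ on $\ker P_N$. Since $T_\nu\ge\tau T(\rho)$ and
inversion reverses the operator order,
\[
I-P_N\le\Big(1+\frac{\sigma_{N+1}}\tau\Big)(I+T_\nu/\tau)^{-1}
\le\Big(1+\frac{\sigma_{N+1}}\tau\Big)(I+T(\rho))^{-1}.
\]
Now ii) follows from \eqref{EN}.
\end{proof}

We first treat a single index $m$.

\begin{lemma}\label{design}
Let $m\ge1$, $0<\theta\le1$, and let $d>0$ satisfy $d\ge D_m$. There is
$\rho\in\MM$ such that
\[
\rho(X)\le\frac{5m}{\theta d},\qquad\Gamma(\rho)<(1+\theta)d .
\]
It can be chosen to be a combination of at most $25m/\theta^2$ Dirac masses
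or, alternatively, to be absolutely continuous with respect to $\mu$.
\end{lemma}

\begin{proof}
We use Fredholm determinants. They are multiplicative, and for a positive trace
class operator $G$ the product formula gives
\[
1+\tr G\le\det(I+G)\le e^{\tr G},\qquad
\det(I-G)\ge1-\tr G\quad\text{if }G\le I.
\]
Put $\kappa=\theta/5$, $s=\kappa/d$ and $M=\lfloor m/\kappa^2\rfloor$. The
supremum $\Delta$ of $\det(I+s\sum_{j=1}^MA_{x_j})$ over $x_1,\dots,x_M\in S$
lies between $1$ and $e^{sMD_0}$. Choose points, not necessarily distinct, such
that
\[
B=I+s\sum_{j=1}^MA_{x_j}\qquad\text{satisfies}\qquad
(1+\kappa^2)\det B\ge\Delta .
\]
Let $\rho=s\sum_{j=1}^M\delta_{x_j}$. Then $B=I+T(\rho)$ and
$\rho(X)=sM\le5m/(\theta d)$.

Fix $x_0\in S$ and set $u=\tr[B^{-1}A_{x_0}]$, $G=s\sum_{j=0}^MA_{x_j}$ and
$F=I+G$. Then
\begin{equation}\label{add}
\det F=\det B\,\det(I+sB^{-1/2}A_{x_0}B^{-1/2})\ge(1+su)\det B .
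\end{equation}
The operators $G_j=sF^{-1/2}A_{x_j}F^{-1/2}$ satisfy $0\le G_j\le I$. By
Lemma~\ref{basic}.i), applied to the measure $s\sum_{j=0}^M\delta_{x_j}$,
\[
\sum_{j=0}^M\tr G_j=\sum_i\frac{\sigma_i(G)}{1+\sigma_i(G)}
\le m+s(M+1)d\le(M+1)(\kappa^2+\kappa).
\]
So $\tr G_j\le\kappa+\kappa^2$ for some $j\in\{0,\dots,M\}$. Deleting $x_j$
leaves $M$ points of $S$, and therefore
\begin{equation}\label{remove}
\Delta\ge\det(F-sA_{x_j})=\det F\,\det(I-G_j)\ge(1-\kappa-\kappa^2)\det F .
\end{equation}
From \eqref{add}, \eqref{remove} and the choice of $B$ we obtain
$1+su\le(1+\kappa^2)/(1-\kappa-\kappa^2)$. Since $x_0$ is arbitrary,
\[
\Gamma(\rho)\le\frac{1+2\kappa}{1-\kappa-\kappa^2}\,d<(1+5\kappa)d=(1+\theta)d .
\]
The strict inequality amounts to $6\kappa+5\kappa^2<2$, which is true for
$\kappa\le1/5$.

To get an absolutely continuous measure, replace each $\delta_{x_j}$ by the
normalized restriction of $\mu$ to the ball with centre $x_j$ and radius $r$.
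This ball has positive measure because $x_j\in S$. The resulting measure
$\rho_r\in\MM$ has the same mass as $\rho$, and $T(\rho_r)\to T(\rho)$ in norm
as $r\to0$, by continuity of $x\mapsto A_x$. The resolvent identity gives
$|\Gamma(\rho_r)-\Gamma(\rho)|\le D_0\nor{T(\rho_r)-T(\rho)}$. Hence
$\Gamma(\rho_r)<(1+\theta)d$ for small $r$.
\end{proof}

If $D_m=0$, Lemma~\ref{basic}.i) shows that $\rank T_\nu\le m$ for every
admissible $\nu$, so that $E_N(\nu)=0$ for $N\ge m$. We fix a positive
non-increasing sequence $(d_m)$ with $d_m=D_m$ whenever $D_m>0$. By the
previous observation, it is enough to prove the upper bounds of
Theorems~\ref{main} and~\ref{discrete} with $d_m$ in place of $D_m$.

The next result treats all the indices $m\le q$ at once, with a mass that does
not depend on $q$. This is the origin of the factor $\log\ell$ in
\eqref{cond}.

\begin{theorem}\label{window}
Let $q\ge1$ be an integer and $0<\theta\le1$. There is $\rho\in\MM$ with
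$\rho(X)\le1$ and the following property. If $\nu$ is admissible, $w>0$ and
$\omega\nu\ge w\rho$, then
\begin{equation}\label{eq:window}
E_N(\nu)\le(1+\theta)^2
\Big(1+\frac{20\,m\,\sigma_{N+1}(T_\nu)}{\theta^2\,w\,d_q}\Big)d_m
\qquad(1\le m\le q,\ N\ge0).
\end{equation}
The measure $\rho$ can be chosen to be a combination of at most $75q/\theta^2$
Dirac masses or, alternatively, to be absolutely continuous with respect to
$\mu$.
\end{theorem}

\begin{proof}
Let $J$ consist of $q$ and of the powers $1,2,4,\dots$ smaller than $q$. The
\emph{level} of $p\in J$ is the integer $j\ge0$ such that
\[
(1+\theta)^j\le d_p/d_q<(1+\theta)^{j+1}.
\]
Let $J'$ consist of the smallest element of each level that occurs. For
$p\in J'$ let $\rho_p$ be given by Lemma~\ref{design} with $m=p$ and $d=d_p$,
and define
\[
\rho=\sum_{p\in J'}\frac{\theta^2d_q}{10\,p}\,\rho_p .
\]
Since the elements of $J'$ have distinct levels,
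\[
\rho(X)\le\frac\theta2\sum_{p\in J'}\frac{d_q}{d_p}
\le\frac\theta2\sum_{j\ge0}(1+\theta)^{-j}=\frac{1+\theta}2\le1 .
\]
The last assertion of the theorem follows from Lemma~\ref{design} and
$\sum_{p\in J}p\le3q$.

Let $1\le m\le q$. There is $m'\in J$ with $m\le m'<2m$. If $p\in J'$ has the
same level as $m'$, then $p<2m$ and
$d_p\le(1+\theta)d_{m'}\le(1+\theta)d_m$. Thus
$\Gamma(\rho_p)\le(1+\theta)^2d_m$ and $\omega\nu\ge\tau\rho_p$ with
$\tau=w\theta^2d_q/(20m)$. Lemma~\ref{basic}.ii) gives \eqref{eq:window}.
\end{proof}

\section{Proofs}\label{sec:proofs}

We begin with a discrete form of \eqref{cond}, which is used for both the upper
and the lower bound.

\begin{lemma}\label{sum}
Let $1=q_0<q_1<\dots$, put $\ell_k=\ell(q_k)$, and assume that
$\ell_k^{1/3}\le q_{k+1}/q_k\le\ell_k^3$ for all $k$. Then \eqref{cond} holds
if and only if $\sum_k1/\ell_k<\infty$.
\end{lemma}

\begin{proof}
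Note that $q_k\to\infty$. Let $I_k$ be the part of the integral \eqref{cond}
over $[q_k,q_{k+1}]$. By monotonicity,
\[
\frac{\log\ell_k}{3\,\ell_{k+1}\log\ell_{k+1}}\le I_k\le\frac3{\ell_k}.
\]
The right inequality gives one implication. Conversely, if
$\ell_{k+1}\le\ell_k^2$, then $1/\ell_{k+1}\le6I_k$. For the remaining indices
$\ell_{k+1}>4\ell_k$. As $(\ell_k)$ is non-decreasing, the sum of
$1/\ell_{k+1}$ over these indices is bounded by a geometric series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Set $q_0=1$, $\ell_k=\ell(q_k)$ and $q_{k+1}=q_k\lfloor\ell_k/2\rfloor$. Since
$\lfloor v/2\rfloor\ge v^{1/3}$ for $v\ge4$, Lemma~\ref{sum} gives
$\sum_k1/\ell_k<\infty$. We can therefore choose $\theta_k\in(0,1]$ tending to
zero so slowly that
\[
Z=\sum_{k\ge0}\frac1{\theta_k^3\ell_k}<\infty .
\]
Put $w_k=\eta/(Z\theta_k^3\ell_k)$, so that $\sum_kw_k=\eta$. These sequences
depend only on $\ell$ and $\eta$.

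Let $\rho_k\ll\mu$ be given by Theorem~\ref{window} with $q=q_{k+1}$ and
$\theta=\theta_k$, and let $h$ be a density of $\sum_kw_k\rho_k$ with respect
to $\mu$. Then $\int h\dd\mu\le\eta$ and
\[
\omega\nu=\mu+\sum_{k\ge0}w_k\rho_k
\]
has mass at most $2$. The measure $\nu$ is equivalent to $\mu$, hence
admissible. Theorem~\ref{app:mercer} gives all the assertions except iv), and
$D_N\le E_N(\nu)$ follows from \eqref{EN} and \eqref{Dm}.

Let $q_k\le m<q_{k+1}$ and $N\ge m\ell(m)$. Then
$N\ge m\ell_k\ge2q_{k+1}$, and Lemma~\ref{basic}.i) yields
\[
\sigma_{N+1}(T_\nu)\le\frac{2d_{q_{k+1}}}{N+1-q_{k+1}}
\le\frac{4d_{q_{k+1}}}{m\ell_k}.
\]
Inserting this bound in \eqref{eq:window} with $w=w_k$, we get
\[
E_N(\nu)\le(1+\theta_k)^2\Big(1+\frac{80}{\theta_k^2w_k\ell_k}\Big)d_m
=(1+\theta_k)^2\Big(1+\frac{80Z\theta_k}{\eta}\Big)d_m .
\]
We define $1+\varepsilon_m$ as the factor in front of $d_m$. Since $k\to\infty$
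as $m\to\infty$, we have $\varepsilon_m\to0$.
\end{proof}

The scalar counterexamples combine two kinds of functions. Oscillating
functions produce many large eigenvalues for every measure that dominates
$\mu$. Localized functions must receive a definite amount of mass in order to
appear before them in the series.

\begin{lemma}\label{example}
Let $X,\mu,\omega$ be as in Theorem~\ref{sharp}. Let $(N_k)_{k\ge0}$ be
positive integers with $N_{k+1}\ge4N_k$, and let $(b_k)_{k\ge0}$ be positive
and summable. There is a continuous scalar kernel on $[0,2]$ such that:
\begin{enumerate}[i)]
\item $D_m>0$ for all $m$, and $D_{4N_k}\le4\sum_{j>k}b_j$ for all $k$;
\item for every finite Borel measure $\nu$ with $\mu\ll\nu$ there is a summable
sequence $(v_k)$ such that, for all $j,k\ge0$,
\[
E_{N_j}(\nu)<b_k\quad\Longrightarrow\quad\frac{b_jN_k}{b_kN_j}\le v_k .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
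Let $e_i(x)=\sqrt2\sin(i\pi x)$ on $[0,1]$ and $e_i=0$ on $[1,2]$. Split the
positive integers into blocks $J_k$ with $2N_k$ elements. Choose continuous
functions $\varphi_{k,r}:X\to[0,1]$, for $k\ge0$ and $1\le r\le N_k$, with
maximum $1$ and with pairwise disjoint supports contained in $(1,2)$. Define
\[
K(x,t)=\sum_{k\ge0}b_k\Big(\frac1{N_k}\sum_{i\in J_k}e_i(x)e_i(t)
+\sum_{r=1}^{N_k}\varphi_{k,r}(x)\varphi_{k,r}(t)\Big).
\]
Each bracket has modulus at most $4$, so $K$ is continuous. The open sets
defined by $K$ are thus open in the Euclidean sense. Hence $S=X$ and every
$\nu$ as in ii) is admissible. The functions
\[
\sqrt{b_k/N_k}\;e_i\quad(i\in J_k),\qquad
\sqrt{b_k}\,\varphi_{k,r}\quad(r\le N_k),\qquad k\ge0,
\]
form a Parseval frame of $\hh_K$. Their $\ell^2$-combinations converge
uniformly and they are orthogonal in $L^2(\mu)$, so no non-trivial
$\ell^2$-combination vanishes. Therefore they form an orthonormal basis.

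Since $\hh_S=\hh_K$ is infinite dimensional, $T_\mu$ has infinite rank and
$D_m>0$ by Lemma~\ref{basic}.i). The blocks $0,\dots,k$ contain
$3\sum_{j\le k}N_j\le4N_k$ basis functions, and the projection onto their span
gives the bound in i).

Now let $\mu\ll\nu$. Using a sublevel set of $\mathrm d\mu/\mathrm d\nu$, we
find $c>0$ and a Borel set $\Omega\subset[0,1]$ of Lebesgue measure at least
$7/8$ on which $\mathrm d\nu\ge c\dd x$. The matrix
$(\int_\Omega e_ie_{i'}\dd x)_{i,i'\in J_j}$ lies between $0$ and $I$, and its
diagonal entries are at least $3/4$. Hence at least half of its $2N_j$
eigenvalues are at least $1/2$. On a subspace of $\hh_K$ of dimension $N_j$ we
then have
\[
\scal{T_\nu f}{f}=\int|f|^2\dd\nu\ge\frac{c\,b_j}{2N_j}\nor{f}^2 ,
\]
so that $\sigma_{N_j}(T_\nu)\ge cb_j/(2N_j)$.

Let $u_k$ be the $\nu$-measure of the union of the supports of
$\varphi_{k,1},\dots,\varphi_{k,N_k}$. Then $\sum_ku_k<\infty$, and the support
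of some $\varphi_{k,r}$ has measure at most $u_k/N_k$. The function
$g=\sqrt{b_k}\varphi_{k,r}$ is orthogonal in $L^2(\nu)$ to all the other basis
functions. So it is an eigenvector of $T_\nu$, with eigenvalue at most
$b_ku_k/N_k$. If $b_ku_k/N_k<cb_j/(2N_j)$, then $P_{N_j}g=0$, and \eqref{EN}
gives $E_{N_j}(\nu)\ge\sup_x|g(x)|^2=b_k$. This proves ii) with $v_k=2u_k/c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Set $q_0=1$, $\ell_k=\ell(q_k)$, $N_k=\lceil q_k\ell_k\rceil$ and
$q_{k+1}=4N_k$. Then $4\ell_k\le q_{k+1}/q_k\le5\ell_k$, and hence
$16\le N_{k+1}/N_k\le5\ell_{k+1}$. By Lemma~\ref{sum},
$\sum_k1/\ell_k=\infty$. Choose $\gamma_k\in(0,1/2]$ tending to zero so slowly
that $\sum_k\gamma_k/\ell_{k+1}=\infty$. Put $b_0=1$, $b_{k+1}=\gamma_kb_k$,
and take the kernel of Lemma~\ref{example}. Then $D_{q_{k+1}}\le8b_{k+1}$.

Let $\nu$ be finite with $\mu\ll\nu$. If $E_{N_{k+1}}(\nu)<b_k$, then
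Lemma~\ref{example}.ii) gives $\gamma_k/(5\ell_{k+1})\le v_k$. Since $(v_k)$ is
summable, this fails for infinitely many $k$. For each such $k$ and
$m=q_{k+1}$,
\[
\frac{E_{\lceil m\ell(m)\rceil}(\nu)}{D_m}
=\frac{E_{N_{k+1}}(\nu)}{D_{q_{k+1}}}\ge\frac{b_k}{8b_{k+1}}
=\frac1{8\gamma_k},
\]
and the right side tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{discrete}]
i) For $j\ge1$ let $\rho_j$ be the combination of Dirac masses given by
Theorem~\ref{window} with $q=\Lambda^j$. Let $(z_j)$ be a dense sequence in
$S$, put $w_j=2^{-j/\Lambda}$, and define $\nu$ by
\[
\omega\nu=\sum_{j\ge1}w_j(\rho_j+\delta_{z_j}).
\]
This measure is admissible. Its $j$-th term has mass at most $2w_j$ and
involves at most $76\,\theta^{-2}\Lambda^j$ points.

Given $m\ge1$, choose $k\ge1$ with $\Lambda^{k-1}\le m<\Lambda^k$ and put
$q=\Lambda^k$. Write $\omega\nu=\rho'+\rho''$, where $\rho'$ collects the terms
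with $j\le k-\Lambda$, if there are any. Each $A_x$ has rank at most
$n\le\Lambda^\Lambda$, so
\[
r:=\rank T(\rho')\le152\,\theta^{-2}\,n\,\Lambda^{k-\Lambda}
\le152\,\theta^{-2}q .
\]
Moreover,
\[
\rho''(X)\le2\sum_{j>k-\Lambda}2^{-j/\Lambda}
=\frac{4w_k}{2^{1/\Lambda}-1}\le8\Lambda w_k .
\]
Let $N\ge320\,\theta^{-3}\Lambda m$. Since $q\le\Lambda m$, we have
$r+q\le N/2$. Weyl's inequality and Lemma~\ref{basic}.i) give
\[
\sigma_{N+1}(T_\nu)\le\sigma_{N+1-r}(T(\rho''))
\le\frac{8\Lambda w_kd_q}{N+1-r-q}\le\frac{16\Lambda w_kd_q}{N}.
\]
By \eqref{eq:window} with $w=w_k$,
\[
E_N(\nu)\le(1+\theta)^2\Big(1+\frac{320\Lambda m}{\theta^2N}\Big)d_m
\le(1+\theta)^3d_m .
\]

ii) Put $R=17C\lambda$, $N_k=(4\lambda)^k$, $b_k=(4C)^{-k}$ and
$X=\{1,\dots,R\}$. Since $2\sum_{k=1}^{R+1}N_k\le(4\lambda)^{R+2}\le n$, there
are mutually orthogonal projections $U_1,\dots,U_{R+1}$, $V_1,\dots,V_R$ of
$\C^n$ such that $U_k$ and $V_k$ have rank $N_k$. Define
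\[
B_x=\sum_{k=1}^{R+1}\frac{b_k}{N_k}U_k+\frac{b_x}{N_x}V_x,\qquad
K(x,t)=B_x^{1/2}B_t^{1/2}.
\]
The map $K_xy\mapsto B_x^{1/2}y$ identifies $\hh_K$ with the sum of the ranges
of these projections, and $A_x$ with $B_x$.

Let $\nu$ be admissible. Multiplying $\nu$ by a constant does not change the
errors, so we assume that $\nu(X)=1$. Then
\[
T_\nu=\sum_{k=1}^{R+1}\frac{b_k}{N_k}U_k
+\sum_{k=1}^R\nu(\{k\})\frac{b_k}{N_k}V_k .
\]
Choose $x$ with $\nu(\{x\})\le1/R$. The eigenvalue on the range of $V_x$ is
smaller than
\[
\frac{b_x}{16C\lambda N_x}=\frac{b_{x+1}}{N_{x+1}},
\]
which is an eigenvalue of multiplicity at least $N_{x+1}$. Therefore
$V_x\le I-P_{N_{x+1}}$ and $E_{N_{x+1}}(\nu)\ge\tr[V_xB_x]=b_x$. Let $m=4N_x$,
so that $\lambda m=N_{x+1}$. The projection $\sum_{k\le x}(U_k+V_k)$ has rank
at most $m$, whence
\[
D_m\le\sum_{k>x}b_k+b_{x+1}\le3b_{x+1}.
\]
It follows that $E_{\lambda m}(\nu)\ge4Cb_{x+1}>CD_m$.
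\end{proof}

\begin{proof}[Proof of Proposition~\ref{poly}]
Put $\tau_j=4^{-j(1+a)}$. Since $(\beta_N)$ is monotone, grouping the terms with
$4^j\le N<4^{j+1}$ shows that \eqref{condpoly} is equivalent to
\begin{equation}\label{adic}
\sum_{j\ge0}\tau_j\,\beta_{4^j}^{-1-1/a}<\infty .
\end{equation}

i) We may assume that $\beta_1\le1$. Fix $c>0$ with $D_m\le cm^{-a}$ for all
$m\ge1$. Put $\xi_j=\beta_{4^{j+1}}$ and $m_j=\lceil\xi_j^{-1/a}\rceil$, so
that $m_j\le2\xi_j^{-1/a}$ and $D_{m_j}\le c\xi_j$. Lemma~\ref{design} with
$m=m_j$, $\theta=1$ and $d=c\xi_j$ gives $\rho_j\ll\mu$ such that
\[
\rho_j(X)\le10\,c^{-1}\xi_j^{-1-1/a},\qquad\Gamma(\rho_j)\le2c\xi_j .
\]
By \eqref{adic}, the measure $\omega\nu=\mu+\sum_j\tau_j\rho_j$ is finite. Thus
$\nu$ is admissible and equivalent to $\mu$. Lemma~\ref{basic}.i) with
$m=\lceil N/2\rceil$ gives $\sigma_{N+1}(T_\nu)\le c'N^{-1-a}$ for a constant
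$c'$ and all $N\ge1$. For $4^j\le N<4^{j+1}$, Lemma~\ref{basic}.ii) with
$\tau=\tau_j$ yields
\[
E_N(\nu)\le2c(1+c')\xi_j\le2c(1+c')\beta_N .
\]

ii) Take the kernel of Lemma~\ref{example} with $N_k=4^k$ and $b_k=4^{-ak}$, for
which $D_m=O(m^{-a})$. After multiplying $(\beta_N)$ by a constant, we may
assume that $E_N(\nu)<\beta_N$ for all $N\ge1$. Let $Q$ be the set of pairs
$(j,k)$ such that $\beta_{4^j}\le4^{-ak}$. For $(j,k)\in Q$,
Lemma~\ref{example}.ii) gives $\tau_j/\tau_k\le v_k$. For each $k$ we apply this
to the smallest such $j$, if there is one, and sum a geometric series. We
obtain
\[
\sum_{(j,k)\in Q}\frac{\tau_j}{\tau_k}\le\frac43\sum_kv_k<\infty .
\]
If $\beta_{4^j}\le1$, the largest $k$ with $(j,k)\in Q$ satisfies
$4^{-a(k+1)}<\beta_{4^j}$, that is,
$1/\tau_k>4^{-1-a}\beta_{4^j}^{-1-1/a}$. So these indices $j$ give a finite
contribution to \eqref{adic}. The other indices contribute at most
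$\sum_j\tau_j$.
\end{proof}

\section{Appendix}

The first two results adapt the arguments of \cite{DUV} to assumptions
(A1)--(A3). For a finite measure $\nu$ on $\mathcal A$, the support is the set
of points all of whose open neighbourhoods have positive measure.

\begin{proposition}\label{app:top}
The topology of $X$ is second countable, its open sets belong to $\mathcal A$,
and every $f\in\hh_K$ is continuous. The support of a finite measure $\nu$ is
closed and $\nu(X\setminus\supp\nu)=0$.
\end{proposition}

\begin{proof}
By (A3), $\nor{K_x}_2^2=\tr K(x,x)$ is finite. The Hilbert--Schmidt operators
from $Y$ to $\hh_K$ form a separable space, so the topology is second
countable. By (A2), $x\mapsto\scal{f}{K_xy}$ is measurable for $f=K_tz$, and
hence for all $f\in\hh_K$ by linearity and density. Expanding in orthonormal
bases of $Y$ and $\hh_K$, we see that $x\mapsto\nor{K_x-K_t}_2^2$ is
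measurable. Thus balls are measurable, and every open set is a countable union
of balls. Continuity follows from
$\nor{f(x)-f(t)}\le\nor{K_x-K_t}_2\nor f$. Finally, $X\setminus\supp\nu$ is a
countable union of open null sets.
\end{proof}

\begin{theorem}\label{app:mercer}
Let $\nu$ be admissible. Then $L_\nu$ is a positive trace class operator with
the same non-zero eigenvalues as $T_\nu$, and it has a Mercer basis. For every
Mercer basis $\{f_i\}$ there is an orthonormal basis $\{g_i\}$ of $\hh_S$ such
that $T_\nu g_i=\sigma_ig_i$ and $g_i=\sqrt{\sigma_i}f_i$ on $S$. Moreover,
\eqref{EN} and items i)--iii) of Theorem~\ref{main} hold.
\end{theorem}

\begin{proof}
Let $i_\nu$ send $f\in\hh_K$ to its class in $L^2(X,\nu;Y)$. Summing over an
orthonormal basis of $\hh_K$, we get
\[
\nor{i_\nu}_2^2=\int\nor{K_x}_2^2\dd\nu(x)\le D_0\int\omega\dd\nu<\infty .
\]
The reproducing property gives $i_\nu^*f=\int K_tf(t)\dd\nu(t)$. Hence
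$L_\nu=i_\nu i_\nu^*$ and $T_\nu=i_\nu^*i_\nu$. A continuous function vanishes
$\nu$-almost everywhere if and only if it vanishes on $S$, so
$\ker T_\nu=\ker i_\nu=\hh_S^\perp$.

For $\sigma>0$, the maps $\sigma^{-1/2}i_\nu$ and $\sigma^{-1/2}i_\nu^*$ are
mutually inverse unitary operators between the $\sigma$-eigenspaces of $T_\nu$
and $L_\nu$. As the elements of $\hh_K$ are continuous, a Mercer basis exists.
Given any Mercer basis, the functions $g_i=\sigma_i^{-1/2}i_\nu^*f_i$ form an
orthonormal basis of $\hh_S$ made of eigenvectors of $T_\nu$. The equality
$g_i=\sqrt{\sigma_i}f_i$ holds almost everywhere, hence on $S$. This gives item
ii).

For $x,t\in S$ we have
\[
K(x,t)-\sum_{i\le N}\sigma_if_i(x)\otimes f_i(t)=K_x^*(I-P_N)K_t .
\]
Put $r_N(x)=\nor{(I-P_N)K_x}_2$. The trace norm of the right side is at most
$r_N(x)r_N(t)$, with equality for $x=t$. Since
$r_N(x)^2=\omega(x)\tr[(I-P_N)A_x]$, formula \eqref{EN} follows. The functions
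$r_N$ are continuous and decrease to zero on $S$, because $K_x$ is
Hilbert--Schmidt with range in $\hh_S$. Dini's theorem gives item i).

Finally, $x\mapsto K_xy\in\hh_S$ is a feature map for the scalar kernel
$\scal{K(x,t)y}{y}$ on $S$. Hence $f\mapsto\scal{f(\cdot)}{y}$ is a partial
isometry from $\hh_S$ onto the RKHS of this kernel
\cite[Proposition~2.4]{CDT06}. A surjective partial isometry maps an
orthonormal basis to a Parseval frame, which proves item iii).
\end{proof}

\begin{proposition}\label{app:best}
The number $D_m$ is the infimum of
\[
\sup_{x,t\in S}\frac1{\sqrt{\omega(x)\omega(t)}}
\Big\|K(x,t)-\sum_{i\le m}\psi_i(x)\otimes\psi_i(t)\Big\|_1
\]
over all sequences of functions $\psi_i:S\to Y$ such that
$K(x,t)=\sum_i\psi_i(x)\otimes\psi_i(t)$ in the weak operator topology for all
$x,t\in S$.
\end{proposition}

\begin{proof}
Let $P$ be a projection of rank at most $m$. An orthonormal basis of $\hh_K$
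which begins with a basis of the range of $P$ gives an expansion whose error
after $m$ terms is at most $\sup_{x\in S}\tr[(I-P)A_x]$.

Conversely, take any expansion. For a finite sum $f=\sum_rK_{x_r}y_r$ with
$x_r\in S$,
\[
\sum_{i\le m}\Big|\sum_r\scal{y_r}{\psi_i(x_r)}\Big|^2\le\nor f^2 .
\]
So there is a contraction $V:\hh_K\to\C^m$ such that
$VK_xy=(\scal y{\psi_i(x)})_{i\le m}$ for $x\in S$. If $P$ is the projection
onto the range of $V^*$, then $\rank P\le m$ and $V^*V\le P$. The remainder at
$(x,x)$ equals $K_x^*(I-V^*V)K_x$, and its trace is at least
$\omega(x)\tr[(I-P)A_x]$. Hence the error is at least $D_m$.
\end{proof}

\end{document}
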